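\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathfrak{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[A short proof of the Frank--Laptev--Safronov bound]{A short proof of the Frank--Laptev--Safronov bound on the number of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Frank, Laptev and Safronov on the number of eigenvalues of a Schr\"odinger operator with an exponentially decaying complex potential in odd dimensions. The Kato--Seiler--Simon inequality and Huygens' principle replace uniform resolvent estimates. On the half-line the constant improves by a factor of two.
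\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d$ be odd and consider the operator
$$
H=-\Delta+V(x)
$$
with a complex potential $V$. It acts in $L^2(\R^d)$ if $d\geq3$, and in $L^2(\R_+)$ with a Dirichlet condition if $d=1$. We write $N$ for the sum of the algebraic multiplicities of all its eigenvalues, including any in $[0,\infty)$.

For complex $V$, even the finiteness of $N$ requires strong decay. On the half-line, Naimark \cite{Na} proved it for exponentially decaying potentials and Pavlov \cite{Pa} for potentials of size $O(e^{-c\sqrt x})$. Stepin \cite{St} obtained quantitative bounds from Jensen's formula for a Fredholm determinant. Bounds in every odd dimension are due to Frank, Laptev and Safronov \cite{FLS}. More recently, Cuenin \cite{Cu} proved related bounds for eigenvalues and resonances in terms of weighted Lorentz and supremum norms, and B\"ogli and Petpradittha \cite{BP} counted the eigenvalues in half-planes that avoid $[0,\infty)$.

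Our purpose is to give a simpler proof of the two theorems of \cite{FLS}. The first appears there without the factor $1/2$.

\begin{theorem}\label{main1}
If $d=1$, then for every $\epsilon>0$,
$$
N\leq\frac1{2\epsilon^2}\left(\int_0^\infty e^{\epsilon x}|V(x)|\,dx\right)^2.
$$
\end{theorem}

\begin{theorem}\label{main2}
For each odd $d\geq3$ there is a constant $C_d$ such that, for every $V$ and every $\epsilon>0$,
$$
N\leq\frac{C_d}{\epsilon^2}\left(\int_{\R^d}e^{\epsilon|x|}|V(x)|^{(d+1)/2}\,dx\right)^2.
$$
\end{theorem}

We keep the framework of \cite{FLS}: the Birman--Schwinger operator $K(k)$ is continued below the real axis, and the eigenvalues are counted as zeroes of a determinant. The difficult part of \cite{FLS} is a bound on the Schatten norm $\|K(k)\|_{\Sch_{d+1}}$ at each point $k$. In the upper half-plane this is the theorem of Frank and Sabin \cite{FS}, which extends the uniform Sobolev inequality of \cite{KRS}. In the lower half-plane it takes two further arguments with Bessel functions, one of them a complex interpolation in which the energy varies with the interpolation parameter.

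We neither use nor recover that pointwise bound. Counting zeroes only requires the \emph{integral} of $\|K(k)\|_{\Sch_{d+1}}^{d+1}$ along a horizontal line, and this is much easier to estimate. On the real axis we express $K$ through $e^{it\Delta}$. Since $d+1$ is even, the integrand is the trace of a product, and the integral over $k$ is a Gaussian one. We then move to a lower line by convolving with a modulated Poisson kernel, which is possible because of Huygens' principle. Only textbook results are quoted in the proof.

Several devices come from earlier work. The determinant $\det(1-K^{d+1})$, and the use of Huygens' principle to continue the resolvent, are standard in the theory of resonances \cite[Ch.~3]{DZ}, \cite{Cu}. Hardy spaces were applied to such determinants by Korotyaev \cite{Ko}. Frank, Lewin, Lieb and Seiringer \cite{FLLS} proved Strichartz inequalities by expanding a Schatten norm into time integrals and applying the Kato--Seiler--Simon inequality. Our use of the even exponent goes back to the majorant argument of Hardy and Littlewood \cite{HL}. The change of line is an operator version of the Plancherel--P\'olya inequality \cite[\S6.7]{Bo}; Galkowski and Smith \cite{GS} used the Phragm\'en--Lindel\"of principle in a similar way for operator norms. To our knowledge, what is new is the direct proof of the integrated bound and its use in place of the pointwise one.

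Throughout, $p=d+1$, the norm of $L^q$ is $\|\cdot\|_q$, and $C$ denotes constants that depend only on $d$.

\section{Zeroes of determinants}

For $\eta>0$, let $X_\eta$ be the Banach space of continuous functions $K:\{\im k\geq-\eta\}\to\Sch_p$ that are analytic in the interior and have finite norm
$$
\|K\|_{X_\eta}=\sup_{\im k\geq-\eta}\|K(k)\|_{\Sch_p}+\left(\int_\R\|K(s-i\eta)\|_{\Sch_p}^p\,ds\right)^{1/p}.
$$
To $K\in X_\eta$ we associate the Fredholm determinant
$$
a(k)=\det\big(1-K(k)^p\big).
$$
Recall \cite[Ch.~3]{Si} that $A\mapsto\det(1+A)$ is analytic on $\Sch_1$, that the determinant is multiplicative, and that $|\det(1+A)-1|\leq e^{\|A\|_{\Sch_1}}-1$. By H\"older's inequality for Schatten norms,
\begin{equation}\label{eq:det}
|a(k)-1|\leq\exp\big(\|K(k)\|_{\Sch_p}^p\big)-1,
\qquad
\ln|a(k)|\leq\|K(k)\|_{\Sch_p}^p.
\end{equation}

\begin{proposition}\label{zeroes}
If $K\in X_\eta$, then the number of zeroes of $a$ in $\{\im k\geq0\}$, counted with their orders, is at most
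$$
\frac1{2\pi\eta}\int_\R\|K(s-i\eta)\|_{\Sch_p}^p\,ds.
$$
\end{proposition}

\begin{proof}
Let $P_y(s)=\pi^{-1}y/(s^2+y^2)$, $y>0$, be the Poisson kernel. If $\varphi$ is bounded and analytic in the upper half-plane and continuous up to $\R$, then $\varphi(iy)=\int P_y\varphi\,ds$ and $\ln|\varphi(iy)|\leq\int P_y\ln|\varphi|\,ds$; see \cite[Chs.~I and II]{Ga}. By duality, the identity also holds for $\Sch_p$-valued functions.

Put $b(k)=a(k-i\eta)$ and $g(s)=\|K(s-i\eta)\|_{\Sch_p}$. The functions $y^{1/p}P_y$ are bounded in $L^{p/(p-1)}$ and tend to zero uniformly as $y\to\infty$, hence also weakly. Since $g\in L^p$, it follows that
$$
y^{1/p}\,\|K(iy-i\eta)\|_{\Sch_p}\leq\int_\R y^{1/p}P_y\,g\,ds\to0 .
$$
By \eqref{eq:det}, therefore, $y\ln|b(iy)|\to0$.

Let $k_1,\dots,k_n$ be zeroes of $b$ with $\im k_j\geq\eta$, each listed at most as often as its order, and set $B(k)=\prod_j(k-k_j)/(k-\overline{k_j})$. The quotient $b/B$ is bounded and analytic in the upper half-plane, and $\ln|b/B|\leq g^p$ on $\R$ by \eqref{eq:det}. Thus
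$$
y\ln|b(iy)|-y\ln|B(iy)|\leq\int_\R yP_y\,g^p\,ds\leq\frac1\pi\int_\R g^p\,ds .
$$
As $y\to\infty$, the left side tends to $2\sum_j\im k_j\geq2\eta n$.
\end{proof}

\section{Eigenvalues and multiplicities}

Let $H_0$ be the operator with $V=0$ and $\mathcal Q=H_0^1$ its form domain. For $\im k>0$, the resolvent $R(k)=(H_0-k^2)^{-1}$ is an analytic family of bounded maps $\mathcal Q^*\to\mathcal Q$. The H\"older and Sobolev inequalities give
\begin{equation}\label{eq:sobolev}
\|Wu\|_2\leq\|W\|_p\|u\|_{2p/(p-2)}\leq C\|W\|_p\|u\|_{\mathcal Q},
\end{equation}
and by duality $W\in L^p$ also maps $L^2$ into $\mathcal Q^*$. A potential $V\in L^{p/2}$ is a bounded function plus one of small norm, so it is form bounded with relative bound zero. As usual, $H$ is the $m$-sectorial operator $H_0+V$ with domain $\{u\in\mathcal Q:\ H_0u+Vu\in L^2\}$. The algebraic multiplicity of an eigenvalue $\lambda$ is $\dim\bigcup_n\ker(H-\lambda)^n$.

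For $W_1,W_2\in L^p$ we define the Birman--Schwinger operator
\begin{equation}\label{eq:bs}
K(k)=W_1R(k)W_2,\qquad\im k>0.
\end{equation}
By \eqref{eq:sobolev} it is bounded in $L^2$, and for fixed $k$ it depends continuously on $W_1,W_2\in L^p$. We write $K\in X_\eta$ if it extends to an element of that space.

The next lemma is a form of the Birman--Schwinger principle; compare \cite{LS} and \cite[Thm.~3.26]{DZ}. We need only an inequality between multiplicities, and this has a short direct proof.

\begin{lemma}\label{mult}
Suppose that $V=W_1W_2$, that $W_1\neq0$ almost everywhere and that $K\in X_\eta$. Let $\lambda=k_0^2$ be an eigenvalue of $H$, where $\im k_0>0$ or $k_0\geq0$. Then $a$ vanishes at $k_0$ to order at least the algebraic multiplicity of $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal M\subset\dom H$ be an invariant subspace of finite dimension $m$ on which $H-\lambda$ is nilpotent. It suffices to show that the order is at least $m$. For $u\in\mathcal M$ and $\im k>0$, applying $W_1R(k)$ to $(H_0-k^2)u+Vu=(H-k^2)u$ gives
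$$
(1+K(k))W_1u=W_1R(k)(H-k^2)u.
$$
Multiplication by $W_1$ is a bijection $\Phi$ of $\mathcal M$ onto a subspace $\mathcal N\subset L^2$. Put $J=\Phi H\Phi^{-1}$, an operator in $\mathcal N$ whose only eigenvalue is $\lambda$. Since $p$ is even, $T:=1-K^p=S(1+K)$ with $S=\sum_{j=0}^{p-1}(-K)^j$. Hence
\begin{equation}\label{eq:factor}
T(k)|_{\mathcal N}=\Psi(k)(J-k^2),\qquad\text{where}\quad\Psi(k)=S(k)W_1R(k)\Phi^{-1}.
\end{equation}

We claim that $(k+k_0)\Psi(k)$ is analytic at $k_0$. This is clear if $\im k_0>0$. If $k_0\geq0$, then \eqref{eq:factor} continues $\Psi$ meromorphically to a neighbourhood of $k_0$. Since $H_0$ has no eigenvalues, the spectral theorem gives $\delta(H_0-\lambda-i\delta)^{-1}u\to0$ in $\mathcal Q$ as $\delta\downarrow0$, for every $u\in\mathcal Q$. So the meromorphic function $(k^2-k_0^2)\Psi(k)$ tends to zero along a curve ending at $k_0$. It is therefore analytic and vanishes at $k_0$, and the claim follows.

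Let $\widetilde T(k)$ be equal to $(k+k_0)\Psi(k)$ on $\mathcal N$ and to $T(k)$ on $\mathcal N^\perp$. Then $\widetilde T-1$ is analytic near $k_0$ with values in $\Sch_1$, and
$$
T(k)=\widetilde T(k)\left(\frac{J-k^2}{k+k_0}\oplus1\right).
$$
Taking determinants, we obtain $a(k)=(k_0-k)^m\det\widetilde T(k)$.
\end{proof}

\section{Resolvent bounds}

We now state the integrated bounds for the operator \eqref{eq:bs}. On the half-line, Plancherel's theorem suffices.

\begin{proposition}\label{res1}
Let $d=1$, $\eta>0$ and $e^{\eta x}W_1,e^{\eta x}W_2\in L^2$. Then $K\in X_\eta$ and
$$
\int_\R\|K(s-i\eta)\|_{\Sch_2}^2\,ds\leq\frac\pi{4\eta}\,\|e^{\eta x}W_1\|_2^2\,\|e^{\eta x}W_2\|_2^2 .
$$
\end{proposition}

\begin{proof}
The kernel of $R(k)$ is
$$
G_k(x,y)=\frac{e^{ik(x+y)}-e^{ik|x-y|}}{2ik}=\frac12\int_{|x-y|}^{x+y}e^{ikt}\,dt .
$$
It is entire in $k$ and is bounded by $e^{\eta(x+y)}/(2\eta)$ for $\im k\geq-\eta$. By dominated convergence, $K$ extends to a bounded continuous $\Sch_2$-valued function on this half-plane, analytic in the interior. Moreover,
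$$
\int_\R|G_{s-i\eta}(x,y)|^2\,ds=\frac\pi2\int_{|x-y|}^{x+y}e^{2\eta t}\,dt\leq\frac\pi{4\eta}\,e^{2\eta(x+y)}.
$$
Multiply by $|W_1(x)W_2(y)|^2$ and integrate over $x$ and $y$.
\end{proof}

In higher dimensions the corresponding statement reads as follows.

\begin{proposition}\label{resd}
Let $d\geq3$ be odd and $e^{|x|}W_1,e^{|x|}W_2\in L^p$. Then $K\in X_{1/2}$ and
$$
\|K\|_{X_{1/2}}\leq C\,\|e^{|x|}W_1\|_p\,\|e^{|x|}W_2\|_p .
$$
\end{proposition}

We prove this in Section \ref{sec:proof}, after deducing the theorems.

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We may assume that the integrals in the theorems are finite. For $\delta>0$ put
$$
W_1=|V|^{1/2}+\delta e^{-|x|^2},\qquad W_2=V/W_1,
$$
so that $W_1>0$ and $|W_2|\leq|V|^{1/2}$. Whenever $K\in X_\eta$, Lemma \ref{mult} and Proposition \ref{zeroes} give
\begin{equation}\label{eq:count}
N\leq\frac1{2\pi\eta}\int_\R\|K(s-i\eta)\|_{\Sch_p}^p\,ds .
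\end{equation}

If $d=1$, take $\eta=\epsilon/2$, insert Proposition \ref{res1} into \eqref{eq:count} and let $\delta\to0$. The resulting constant is $1/(8\eta^2)=1/(2\epsilon^2)$, which proves Theorem \ref{main1}.

Let $d\geq3$. Replacing $V(x)$ by $\ell^2V(\ell x)$ does not change $N$, and for $\ell=p/\epsilon$ we have
$$
\int_{\R^d}e^{p|x|}\,|\ell^2V(\ell x)|^{p/2}\,dx=\frac p\epsilon\int_{\R^d}e^{\epsilon|x|}|V(x)|^{p/2}\,dx .
$$
So it is enough to treat $\epsilon=p$. Take $\eta=1/2$, insert Proposition \ref{resd} into \eqref{eq:count} and let $\delta\to0$. This gives $N\leq C\big(\int e^{p|x|}|V|^{p/2}\,dx\big)^2$ and proves Theorem \ref{main2}.
\qed

\section{Proof of Proposition \ref{resd}}\label{sec:proof}

We first estimate $K$ on the real axis and then move away from it. In both steps we assume that $W_j$ is bounded and vanishes for $|x|>r_j$, where $r_j\geq1$, and we set
$$
r=r_1+r_2,\qquad\Lambda=(r_1r_2)^{d/2}\,\|W_1\|_p\,\|W_2\|_p .
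$$

Huygens' principle \cite[\S2.4.1]{Ev} states that for odd $d\geq3$ the wave propagator $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ is convolution with a distribution supported on the sphere $|x|=t$. Hence
$$
A(t)=W_1\,\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,W_2
$$
vanishes for $t>r$. Since $\int_0^\infty e^{ikt}\omega^{-1}\sin(t\omega)\,dt=(\omega^2-k^2)^{-1}$ for $\im k>0$ and $\omega>0$, we have
\begin{equation}\label{eq:wave}
K(k)=\int_0^re^{ikt}A(t)\,dt .
\end{equation}
This formula extends $K$ to an entire function with values in the bounded operators.

\begin{lemma}\label{real}
On the real axis $K$ is a continuous $\Sch_p$-valued function, and
$$
\sup_{s\in\R}\|K(s)\|_{\Sch_p}+\left(\int_\R\|K(s)\|_{\Sch_p}^p\,ds\right)^{1/p}\leq C\Lambda .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:wave}, $K(-s)^*$ is the operator $K(s)$ formed with $(\overline{W_2},\overline{W_1})$ in place of $(W_1,W_2)$. We may therefore restrict ourselves to $s\geq0$.

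For $t>0$ let $F(t)=W_1e^{it\Delta}W_2$. Its kernel is
$$
(4\pi it)^{-d/2}\,e^{i|x|^2/(4t)}\,W_1(x)\,e^{-ix\cdot y/(2t)}\,W_2(y)\,e^{i|y|^2/(4t)} .
$$
Thus $F$ is continuous in $\Sch_2$, and $F(t)$ equals $W_1(-2it\nabla)W_2(x)$ up to unitary factors. The Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si},
$$
\|u(-i\nabla)v(x)\|_{\Sch_q}\leq(2\pi)^{-d/q}\|u\|_q\|v\|_q,\qquad2\leq q<\infty,
$$
gives $\|F(t)\|_{\Sch_q}\leq(4\pi t)^{-d/q}\|W_1\|_q\|W_2\|_q$. We use this with $q=p$ and with $q=2$. Since $\|\cdot\|_{\Sch_p}\leq\|\cdot\|_{\Sch_2}$ and $\|W_j\|_2\leq Cr_j^{d/2}\|W_j\|_p$, we find
$$
\|F(t)\|_{\Sch_p}\leq C\Lambda f(t),\qquad f(t)=\min\{t^{-d/p},\,t^{-d/2}\}.
$$
As $d\geq3$, we have $f\in L^q(\R_+)$ for $1\leq q<p/d$.

For $k$ in the open first quadrant, $R(k)=i\int_0^\infty e^{itk^2}e^{it\Delta}\,dt$. Letting $k\to s\geq0$ and using dominated convergence, we obtain
$$
K(s)=i\int_0^\infty e^{its^2}F(t)\,dt .
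$$
This proves the continuity and the bound on the supremum.

Because $p$ is even, we can write, with $\tau=t_1-t_2+\dots+t_{p-1}-t_p$,
\begin{align*}
\|K(s)\|_{\Sch_p}^p&=\tr\big(K(s)K(s)^*\big)^{p/2}\\
&=\int_{\R_+^p}e^{i\tau s^2}\,\tr\big(F(t_1)F(t_2)^*\cdots F(t_{p-1})F(t_p)^*\big)\,dt .
\end{align*}
By H\"older's inequality the trace in the last line is at most $(C\Lambda)^p\prod_jf(t_j)$ in absolute value. We multiply by $e^{-\delta s^2}$, $\delta>0$, and integrate over $s$ first, using
$$
\left|\int_0^\infty e^{-(\delta-i\tau)s^2}\,ds\right|=\frac{\sqrt\pi}{2\,|\delta-i\tau|^{1/2}}\leq|\tau|^{-1/2}.
$$
Letting $\delta\to0$, we get by monotone convergence
$$
\int_0^\infty\|K(s)\|_{\Sch_p}^p\,ds\leq(C\Lambda)^p\int_\R|\tau|^{-1/2}h(\tau)\,d\tau .
$$
Here $h$ is the convolution of $p/2$ copies of $f(t)$ and $p/2$ copies of $f(-t)$, with $f$ extended by zero. The exponent given by $1/q=1-2/(3p)$ satisfies $q<p/d$, so $f\in L^1\cap L^q$, and Young's inequality yields $h\in L^1\cap L^3$. Since $|\tau|^{-1/2}\in L^{3/2}+L^\infty$, the last integral is finite. It depends only on $d$.
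\end{proof}

\begin{lemma}\label{shift}
We have $K\in X_{1/2}$ and $\|K\|_{X_{1/2}}\leq Ce^{r/2}\Lambda$.
\end{lemma}

\begin{proof}
Let $y>0$. The Poisson kernel satisfies $\int P_y(\sigma)e^{i\sigma t}\,d\sigma=e^{-y|t|}$. For $0\leq t\leq r$, therefore,
$$
e^{-yt}=\int_\R P_y(\sigma)e^{i\sigma t}\,d\sigma,\qquad
e^{yt}=e^{yr}\int_\R P_y(\sigma)e^{i\sigma(t-r)}\,d\sigma .
$$
Inserting these identities into \eqref{eq:wave} gives, for $s\in\R$,
\begin{align*}
K(s+iy)&=\int_\R P_y(\sigma)K(s+\sigma)\,d\sigma,\\
K(s-iy)&=e^{yr}\int_\R P_y(\sigma)e^{-i\sigma r}K(s+\sigma)\,d\sigma .
\end{align*}
As $\|P_y\|_1=1$, Minkowski's inequality shows that the bound of Lemma \ref{real} holds on every line $\im k=y$, and on every line $\im k=-y$ with the extra factor $e^{yr}$. This is the claimed estimate.

In particular, $K$ is locally bounded in $\Sch_p$. By \eqref{eq:wave}, $\tr(QK(k))$ is entire for every $Q$ of finite rank, and such $Q$ are dense in the dual of $\Sch_p$. Hence $K$ is entire with values in $\Sch_p$.
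\end{proof}

\begin{proof}[Proof of Proposition \ref{resd}]
Suppose first that $W_1$ and $W_2$ are bounded with compact support. Let $\chi_n$ be the indicator function of $\{n-1\leq|x|<n\}$, so that $\|\chi_nW_j\|_p\leq e^{1-n}\|e^{|x|}W_j\|_p$. We apply Lemma \ref{shift} to each term of the finite sum $K=\sum_{m,n\geq1}\chi_mK\chi_n$, with $r_1=m$ and $r_2=n$, and obtain
$$
\|K\|_{X_{1/2}}\leq C\Big(\sum_{n\geq1}n^{d/2}e^{-n/2}\Big)^2\,\|e^{|x|}W_1\|_p\,\|e^{|x|}W_2\|_p .
$$
In general, approximate $W_j$ in the norm $\|e^{|x|}\,\cdot\,\|_p$ by bounded functions with compact support. By bilinearity and the bound just proved, the corresponding operator functions converge in $X_{1/2}$. By \eqref{eq:sobolev}, the limit equals $W_1R(k)W_2$ for $\im k>0$.
\end{proof}

\end{document}
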